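\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{Def}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Ques}{Question}
\theoremstyle{remark}
\newtheorem{Rmk}{Remark}
\newtheorem*{Cmt}{Comment}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\oD}{\overline{D}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\operatorname{id}}
\title{On the unique extension of quantum relative entropies\\ to von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
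\begin{document}
\maketitle

\begin{abstract}
We prove that every normalized, additive and lower semi-continuous divergence on matrix algebras with the data processing inequality has exactly one extension to arbitrary von Neumann algebras with the same properties. In particular, the $\alpha$-$z$-R\'enyi divergence of Kato and Ueda is the only such extension throughout the data processing range. The main step is a simulation theorem. Many copies of a sufficiently regular pair of states on a finite von Neumann algebra, injective or not, can be sent through a type I factor and recovered exactly, at a sublinear classical cost.
\end{abstract}

\section{Introduction}

A quantum divergence measures how well two states can be distinguished. On matrix algebras there are many of them. The best known are Umegaki's relative entropy \cite{Umegaki}, Petz's R\'enyi divergence \cite{Petz} and the sandwiched R\'enyi divergence \cite{MDSFT,WWY}. The last two belong to the family of \emph{$\alpha$-$z$-R\'enyi divergences} $D_{\alpha,z}$ \cite{JOPP,AD}. Zhang \cite{Zhang} completed the proof that $D_{\alpha,z}$ satisfies the \emph{DPI} (data processing inequality) exactly when
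\begin{equation}\label{range}
0<\alpha<1,\ \ z\ge\max\{\alpha,1-\alpha\}\qquad\text{or}\qquad
\alpha>1,\ \ \max\{\alpha-1,\alpha/2\}\le z\le\alpha .
\end{equation}
Following Gour and Tomamichel \cite{GT1,GT2}, we call any normalized, additive divergence with the DPI a \emph{relative entropy}. We also require lower semi-continuity.

These divergences were carried over to von Neumann algebras one at a time, by relative modular operators \cite{Araki,Petz} or by non-commutative $L^p$-spaces \cite{BST,Jencova}. Kato and Ueda \cite{KU} proposed a definition of $D_{\alpha,z}$ in Haagerup's $L^p$-spaces. To justify it, Kato \cite{Kato} established many of its expected properties, and Hiai and Jen\v{c}ov\'a \cite{HJ} completed the proof of the DPI. These results leave two questions open. Could another definition have the same properties? And does a relative entropy extend even when it has no explicit formula?

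On injective algebras one can approximate by matrices; see \cite{HM}. In general, Haagerup's reduction \cite{HJX} only leads to finite von Neumann algebras, and these need not have matrix models at all \cite{MIP}. For Umegaki's and the sandwiched divergences one can avoid this difficulty by measuring many copies; see \cite{FGR,Gao} for their asymptotic theory on general algebras. For other relative entropies, such as Petz's, every measurement loses an amount proportional to the number of copies.

In this paper we answer both questions. Every relative entropy on matrix algebras has one and only one extension to all von Neumann algebras, and linear inequalities between relative entropies pass to the extensions (Theorem \ref{Thm2}). The extension is obtained by reducing many copies to a matrix algebra. One copy is not enough (Proposition \ref{onecopy}). The proof rests on a simulation theorem (Theorem \ref{Thm1}), which says that the non-injectivity of a pair of states disappears in large samples.

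To prove Theorem \ref{Thm1}, we regard permutation invariant maps on $n$ copies as homogeneous polynomials and produce the required polynomial by Shilov's idempotent theorem. The relevant polynomial hull is estimated in \ref{AppA}, using Poletsky's discs \cite{Poletsky} and the factorization method from the complex interpolation of families \cite{CCRSW}. The comparison of tensor norms with supremum norms is due to Finski \cite{Finski}. A related link between tensor powers and operator means appears in \cite{FMVW}.

\section{Preliminaries}
\subsection{Notations}

A \emph{channel} is a normal unital completely positive map. A \emph{pair} $\pp=(\M,\psi,\varphi)$ consists of two normal states on a von Neumann algebra. It is a \emph{matrix pair} if $\M=M_d(\C)$. We write $\pp'\preceq\pp$ if $\psi'=\psi\circ\gamma$ and $\varphi'=\varphi\circ\gamma$ for some channel $\gamma$ into $\M$. Two pairs are \emph{equivalent} if each dominates the other. Let $\bb$ be the matrix pair with densities $\operatorname{diag}(1,0)$ and $\operatorname{diag}(1/2,1/2)$.

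A pair is \emph{tame} if $\M$ has a faithful normal tracial state $\tau$, the densities $h_1$ of $\psi$ and $h_2$ of $\varphi$ are invertible elements of $\M$, and $h_1$ has finite spectrum. We put $h_0=1$. The following notation applies to any positive invertible $h_1,h_2$ in $(\M,\tau)$. On $\M^{\bar\otimes n}$ it always refers to the tensor powers of the $h_i$.

Let $\N=\M\bar\otimes\M^{\mathrm{op}}$, and write $b^\circ$ for $b\in\M$ regarded as an element of $\M^{\mathrm{op}}$. An element $\kappa\in\N$ is called a \emph{kernel}. It defines maps on $\M$ by
\[
\Phi_\kappa(x)=(\id\otimes\tau)(\kappa(1\otimes x^\circ)),\qquad
\tau(\Phi_\kappa^*(y)x)=\tau(y\Phi_\kappa(x)).
\]
They are positive if $\kappa\ge0$. The kernel $(a\otimes b^\circ)\kappa(a'\otimes b'^\circ)^*$ defines the map $x\mapsto a\Phi_\kappa(bxb'^*)a'^*$. For invertible $G\in\M$ put $\Gamma(G)=G^{-1}\otimes G^\circ$, so that $\Gamma(G_1G_2)=\Gamma(G_2)\Gamma(G_1)$. For $\kappa\ge0$ and positive invertible $g\in\M$, set
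\begin{gather*}
p_0(\kappa)=\|\Phi_\kappa^*(1)\|,\qquad
p_i(\kappa)=\|h_i^{-1/2}\Phi_\kappa(h_i)h_i^{-1/2}\|\quad(i=1,2),\\
\pi_g(\kappa)=\max\bigl\{\|g^{-1/2}\Phi_\kappa(g)g^{-1/2}\|,\ \|g^{1/2}\Phi_\kappa^*(g^{-1})g^{1/2}\|\bigr\}.
\end{gather*}
These functionals are monotone, sublinear, and multiplicative under tensor products. For $Y\in\N$ and $i,j\in\{0,1,2\}$, let
\[
\|Y\|_{ij}=\inf\left\{\frac{p_i(T)+p_j(T')}2\ ;\ \begin{pmatrix}T&Y\\Y^*&T'\end{pmatrix}\ge0\right\},
\]
and define $\nu_{g,g'}(Y)$ in the same way from $\pi_g$ and $\pi_{g'}$. By rescaling $T$ and $T'$, the arithmetic mean may be replaced by the geometric mean. We obtain norms lying between multiples of the $L^1$-norm and of the operator norm. They are submultiplicative under tensor products, and
\begin{gather}
\|Y^*\|_{ij}=\|Y\|_{ji},\qquad \|uv^*\|_{ij}^2\le p_i(uu^*)\,p_j(vv^*),\qquad \|Y\|_{ij}\le\nu_{h_i,h_j}(Y),\label{basic}\\
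\nu_{GG^*,G'G'^*}(Y)=\nu_{1,1}(\Gamma(G)Y\Gamma(G')^*).\label{twist}
\end{gather}
If $c^{-1}g\le\tilde g\le cg$ and $c^{-1}g'\le\tilde g'\le cg'$, then
\begin{equation}\label{compare}
\nu_{\tilde g,\tilde g'}\le c^2\nu_{g,g'}.
\end{equation}

Let $G$ be an analytic and $G'$ an anti-analytic function with invertible values in $\M$. The \emph{transport} of $Y$ from a point $z_0$ is the analytic function
\[
Y(z)=\Gamma(G(z))^{-1}\Gamma(G(z_0))\,Y\,\Gamma(G'(z_0))^*(\Gamma(G'(z))^*)^{-1}.
\]
We have $Y(z_0)=Y$, and by \eqref{twist},
\begin{equation}\label{transport}
\nu_{G(z)G(z)^*,\,G'(z)G'(z)^*}(Y(z))\quad\text{does not depend on }z.
\end{equation}

For a Banach space $V$, we regard an algebraic symmetric tensor $P\in\Sym^nV$ as the homogeneous polynomial $P(F)=F^{\otimes n}(P)$ on $V^*$. The \emph{hull} of a balanced weak$^*$ compact set $K\subset V^*$ is the weak$^*$ compact set
\[
\widehat K=\{F\in V^*\ ;\ |P(F)|\le\textstyle\sup_K|P|\text{ for all }n\ge1\text{ and }P\in\Sym^nV\}.
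\]
In finite dimensions this is the usual polynomial hull. The circle $\T$ carries normalized Lebesgue measure.

\subsection{Some Lemmas}

We say that $\pp$ is \emph{approximated from below} by a class of pairs if, after $\pp$ is replaced by an equivalent pair, it is the norm limit of pairs $\pp_j\preceq\pp$ on the same algebra, each equivalent to a member of the class. The first lemma is a consequence of Haagerup's reduction.

\begin{Lem}\label{approx}
Every pair on a type I factor is approximated from below by matrix pairs. Every pair is approximated from below by tame pairs.
\end{Lem}
\begin{proof}
A pair supported by a projection $e$ is equivalent to its restriction to $e\M e$. A pair invariant under a normal conditional expectation is equivalent to its restriction to the range.

On a type I factor, take finite rank projections $e_j$ with $\psi(e_j),\varphi(e_j)\to1$ and densities $\omega_j$ supported by $e_j$. Applying $y\mapsto e_jye_j+\operatorname{Tr}((1-e_j)y)\omega_j$ to both densities proves the first assertion.

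In general we may assume that $\psi+\varphi$ is faithful. By \cite[Theorems 2.1 and 3.1]{HJX}, $\M$ is the range of a normal conditional expectation on an algebra $\mathcal R$ with the following property. There are normal conditional expectations $E_j$ from $\mathcal R$ onto subalgebras with faithful normal tracial states, and $\|\omega\circ E_j-\omega\|\to0$ for all $\omega\in\mathcal R_*$. So it suffices to treat densities $h_1,h_2\in L^1(\M,\tau)$.

Let $e=1_{[0,c]}(h_1+h_2)$ and apply $y\mapsto(1-\delta)(eye+\tau((1-e)y)1)+\delta\tau(y)1$. The new densities $h_1',h_2'$ are bounded and invertible, and they tend to $h_1,h_2$ as $c\to\infty$ and $\delta\to0$. Finally, choose a density $h$ with finite spectrum and $h\ge(1-\delta)h_1'$, and apply $y\mapsto(1-\delta)y+\tau(y)(h-(1-\delta)h_1')$. The resulting pair is tame.
\end{proof}

Positive kernels give maps that factor through a type I factor.

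\begin{Lem}\label{factor}
If $\kappa\ge0$ and $\Phi_\kappa^*(1)=1$, then $\Phi_\kappa^*$ extends to a channel $B(L^2(\M))\to\M$.
\end{Lem}
\begin{proof}
Let $(e_i)$ be an orthonormal basis of $L^2(\M)$, and expand $\kappa^{1/2}=\sum_ie_i\otimes b_i^\circ$ in $L^2(\N)$. Each $b_i$ is a slice of $\kappa^{1/2}$, so it lies in $\M$. For $x,y\in\M$,
\[
\tau(\Phi_\kappa^*(x)y)=\langle\kappa^{1/2},(x\otimes y^\circ)\kappa^{1/2}\rangle=\sum_{i,j}\langle e_j,xe_i\rangle\,\tau(b_j^*b_iy).
\]
Taking $x=1$ shows that the column $v=(b_i)$ is an isometry. The extension is $x\mapsto v^*(x\otimes1)v$.
\end{proof}

The next lemma combines several norm bounds into one operator inequality.

\begin{Lem}\label{dominate}
Let $I\subset\{0,1,2\}$, $b_i>0$ and $Y=Y^*$. If $\|Y\|_{ij}\le b_ib_j$ for all $i,j\in I$, then there is an invertible $T$ with $-T\le Y\le T$ and $p_i(T)\le36b_i^2$ for all $i\in I$.
\end{Lem}
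\begin{proof}
In the definition of $\|Y\|_{ij}$, choose invertible $T_{ij},T_{ij}'$ with $p_i(T_{ij})\le2b_i^2$ and $p_j(T'_{ij})\le2b_j^2$. Put $S_i=\sum_j(T_{ij}+T_{ji}')$. Then $p_i(S_i)\le12b_i^2$ and $\|S_i^{-1/2}YS_j^{-1/2}\|\le1$. Let $S=(\sum_iS_i^{-1})^{-1}$. The column $R=(S_i^{-1/2})_i$ has $|R|=S^{-1/2}$, so $\|S^{-1/2}YS^{-1/2}\|=\|RYR^*\|\le3$. Since $S\le S_i$ for each $i$, we can take $T=3S$.
\end{proof}

The following estimate is due to Finski \cite{Finski}. We include a short proof.

\begin{Lem}\label{projective}
Let $W$ be a finite-dimensional complex normed space with dual unit ball $K$, and let $\delta>0$. There is a constant $C$ such that every $P\in\Sym^nW$ has projective tensor norm at most $C(1+\delta)^n\sup_K|P|$.
\end{Lem}
\begin{proof}
The $\ell^1$-sum of the spaces $\Sym^nW$, $n\ge0$, with their projective norms is a commutative Banach algebra. The joint spectrum of a basis of $W$ is $K$. By continuity of the holomorphic functional calculus \cite[Chapter III]{Gamelin}, the norm of $P$ is at most $C\sup_{(1+\delta)K}|P|$.
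\end{proof}

We use Poletsky's theorem in the following form.

\begin{Lem}\label{disc}
Let $K$ be the union of the closed unit balls of finitely many norms on $\C^d$. If $x\in\widehat K$ and $\eta>0$, there is a bounded analytic function $f$ on the unit disc with $f(0)=e^{-\eta}x$ and $f(\zeta)\in K$ for almost all $\zeta\in\T$.
\end{Lem}
\begin{proof}
Let $\mu$ be the minimum of the norms. Let $u(y)$ be the infimum of $\int_\T\log\mu(f_1)$ over all $f_1$ analytic near the closed disc with $f_1(0)=y$. By \cite{Poletsky}, $u$ is plurisubharmonic. Since $u\le0$ on $K$, we have $u(x)\le0$ \cite[Theorem 4.3.4]{Hormander}. Hence there are $f_1$ with $f_1(0)=x$ and $\delta>0$ such that $\int_\T\log(\mu(f_1)+\delta)<\eta$. Let $o$ be an outer function with modulus $(\mu(f_1)+\delta)^{-1}$. Then $|o(0)|>e^{-\eta}$, and $f=e^{-\eta}of_1/o(0)$ has the required properties.
\end{proof}

The last lemma turns a splitting of the hull into polynomials with exponential estimates.

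\begin{Lem}\label{Shilov}
Let $A,B\subset V^*$ be balanced and weak$^*$ compact, and let $K=A\cup B$. Assume that $K|_W$ has interior points for every finite-dimensional $W\subset V$. Let $\Lambda$ be a nonempty finite union of weak$^*$ closed subspaces, and let $\ell\in V$. Suppose that
\[
Z=\{F\in\widehat K\ ;\ F(\ell)=1\}
\]
is the disjoint union of compact sets $Z^-\supset Z\cap(A\cup\Lambda)$ and $Z^+\supset Z\cap B$. Then there are a finite-dimensional $W\ni\ell$, constants $C$ and $\lambda<1$, and $P_n\in\Sym^nW$ such that
\[
P_n=\ell^n\text{ on }\Lambda,\qquad|P_n-\ell^n|\le C\lambda^n\text{ on }A,\qquad|P_n|\le C\lambda^n\text{ on }B.
\]
\end{Lem}
\begin{proof}
Choose disjoint weak$^*$ open sets $U^\pm\supset Z^\pm$ defined by finitely many elements of $V$. For $W$ containing these elements and $\ell$, we regard $U^\pm$ as subsets of $W^*$. Let $Z_{W,\lambda}$ be the part of the hull of $K|_W$ on which $\ell=\lambda$. For large $W$ and $\lambda<1$ close to $1$,
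\[
Z_{W,\lambda}\subset U^-\cup U^+,\qquad Z_{W,\lambda}\cap(A\cup\Lambda)|_W\subset U^-,\qquad Z_{W,\lambda}\cap B|_W\subset U^+.
\]
Otherwise we could extend the offending functionals to $V$ with bounded norms, and a weak$^*$ cluster point would violate the corresponding inclusion for $Z$. Fix such $W$ and $\lambda$.

Consider the Banach algebra of series $\sum_{m\ge0}D_m$, $D_m\in\Sym^mW$, with norm $\sum_m\sup_K|D_m|$. Let $\mathcal A$ be its quotient by the closed ideal generated by $\ell-\lambda$. The spectrum of $\mathcal A$ is $Z_{W,\lambda}$. By Shilov's theorem \cite[Chapter III]{Gamelin}, there is an idempotent $e\in\mathcal A$ equal to $1$ on $Z_{W,\lambda}\cap U^+$ and to $0$ on $Z_{W,\lambda}\cap U^-$.

Let $\mathcal I$ be the ideal of $\mathcal A$ generated algebraically by the homogeneous polynomials vanishing on $\Lambda$. Their common zero set is $\Lambda|_W$, so no character of the unital algebra $e\mathcal A$ annihilates $e\mathcal I$. Hence $e\in\mathcal I$. Thus $e$ is represented by a series $\sum_m D_m$, of norm $c$ say, all of whose terms vanish on $\Lambda$. Put
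\[
Q_n=\sum_{m\le n}\lambda^mD_m\ell^{n-m},\qquad P_n=\ell^n-Q_n.
\]
Let $F\in K$. If $|\ell(F)|\le\lambda$, then $|Q_n(F)|\le c\lambda^n$. Otherwise $F'=\lambda F/\ell(F)$ lies in $A$, or in $B$, whenever $F$ does, and
\[
|e(F')\ell(F)^n-Q_n(F)|=\Bigl|\sum_{m>n}\lambda^mD_m(F)\ell(F)^{n-m}\Bigr|\le c\lambda^n.
\]
Since $e(F')=0$ for $F\in A$ and $e(F')=1$ for $F\in B$, the estimates hold with $C=c+1$.
\end{proof}

\section{Definition of relative entropies and Relation to the \texorpdfstring{$\alpha$-$z$-R\'enyi}{alpha-z-Renyi} divergence}

\begin{Def}\label{def}
A \emph{relative entropy} assigns to each pair $\pp=(\M,\psi,\varphi)$ a number $D(\pp)=D(\psi\|\varphi)\in[0,\infty]$ with the following properties:
\begin{enumerate}[label=\rm(\roman*)]
\item (DPI) $D(\pp')\le D(\pp)$ if $\pp'\preceq\pp$.
\item (Additivity) $D(\pp\otimes\pp')=D(\pp)+D(\pp')$.
\item (Normalization) $D(\bb)=\log2$.
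\item (Lower semi-continuity) On each algebra, $D$ is jointly lower semi-continuous in norm.
\end{enumerate}
A \emph{matrix relative entropy} is defined in the same way, on matrix pairs only.
\end{Def}

\begin{Rmk}\label{examples}
Araki's relative entropy satisfies Definition \ref{def} \cite[Chapter 5]{OP}. So does the divergence $D_{\alpha,z}$ of \cite{KU} in the range \eqref{range}. The DPI is proved in \cite[Theorem 1]{Kato} and \cite[Section 3]{HJ}, additivity in \cite[Proposition 10]{Kato}, and lower semi-continuity in \cite[Theorems 1 and 2]{Kato}.
\end{Rmk}

For a matrix relative entropy $D$, we consider its regularized minimal extension in the sense of \cite{GT1}:
\begin{equation}\label{bar}\tag{$\spadesuit$}
\oD(\psi\|\varphi)=\lim_{n\to\infty}\frac1n\sup_\gamma D(\psi^{\otimes n}\circ\gamma\,\|\,\varphi^{\otimes n}\circ\gamma).
\end{equation}
Here $\gamma$ runs over all channels $M_d(\C)\to\M^{\bar\otimes n}$, with $d$ arbitrary.

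\begin{Lem}\label{easy}
The limit in \eqref{bar} exists. The function $\oD$ extends $D$, satisfies the DPI and is lower semi-continuous. Moreover, $\oD(\pp^{\otimes n})=n\oD(\pp)$ and $\oD(\pp\otimes\pp')\ge\oD(\pp)+\oD(\pp')$.
\end{Lem}
\begin{proof}
Tensor products of channels show that the suprema in \eqref{bar} are superadditive. So the limit exists, it equals the supremum over $n$, and the last two assertions hold. As a supremum of lower semi-continuous functions, $\oD$ is lower semi-continuous. The DPI follows by composing channels. For a matrix pair, $\gamma=\id$ is optimal.
\end{proof}

The limit in \eqref{bar} cannot be omitted, even for the sandwiched divergence $D_{2,2}$. In the next statement $h_\psi$ and $h_\varphi$ are the densities in Haagerup's $L^1(\M)$.

\begin{Prop}\label{onecopy}
Let $\varphi$ be faithful and $h_\psi=h_\varphi^{1/2}rh_\varphi^{1/2}$ with $r\in\M_+$. Let $\M_0$ be the von Neumann algebra generated by $\sigma_t^\varphi(r)$, $t\in\mathbb R$. If $D_{2,2}(\psi\|\varphi)$ is the supremum of $D_{2,2}(\psi\circ\gamma\|\varphi\circ\gamma)$ over channels $\gamma\colon M_d(\C)\to\M$, then $\M_0$ is injective.
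\end{Prop}
\begin{proof}
Give $\M$ the Hilbert norm $\|x\|_\varphi=\|h_\varphi^{1/4}xh_\varphi^{1/4}\|_{L^2}$, so that $D_{2,2}(\psi\|\varphi)=\log\|r\|_\varphi^2$. We may assume that $\varphi\circ\gamma$ is faithful. Petz's recovery map $\gamma^\star$ is then a channel, and $\gamma,\gamma^\star$ are mutually adjoint contractions for these norms \cite[Appendix A]{Kato}, \cite[Section 3]{HJ}. Thus $D_{2,2}(\psi\circ\gamma\|\varphi\circ\gamma)=\log\langle r,\gamma\gamma^\star(r)\rangle_\varphi$.

By assumption there are $\varphi$-preserving channels $T_n=\gamma_n\gamma_n^\star$ with $\|T_n(r)-r\|_\varphi\to0$. A pointwise $\sigma$-weak cluster point $T$ is a $\varphi$-preserving channel fixing $r$. By the mean ergodic theorem, its fixed points form the range of a $\varphi$-preserving conditional expectation. By Takesaki's theorem this range is $\sigma^\varphi$-invariant, so it contains $\M_0$. Composing $T_n$ with the $\varphi$-preserving expectation onto $\M_0$, we see that $\M_0$ is semidiscrete, hence injective.
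\end{proof}

For example, let $\M=L(\mathbb Z_2*\mathbb Z_3)$ and let $u$ generate $\mathbb Z_2$. Let $\varphi$ have density $1+u/2$, and let $r$ generate $L(\mathbb Z_3)$. Then $\M_0$ contains $r$ and $uru$, which generate $L(\mathbb Z_3*\mathbb Z_3)$. So $\M_0$ is not injective.

\section{Extension of relative entropies}
\subsection{Simulation by a type I factor}

\begin{Thm}\label{Thm1}
Let $\pp=(\M,\psi,\varphi)$ be a tame pair and $\varepsilon>0$. For all large $n$ the following hold:
\begin{enumerate}[label=\rm(\roman*)]
\item (Factorization) There is a channel $\gamma\colon B(L^2(\M^{\bar\otimes n}))\to\M^{\bar\otimes n}$ such that, on $\M^{\bar\otimes n}$,
\[
\psi^{\otimes n}\circ\gamma=\psi^{\otimes n},\qquad\varphi^{\otimes n}\circ\gamma\le e^{\varepsilon n}\varphi^{\otimes n}.
\]
\item (Exact simulation) There is a pair $\qq$ on a type I factor such that
\[
\qq\preceq\pp^{\otimes n}\preceq\qq\otimes\bb^{\otimes l},\qquad l=\lceil\varepsilon n/\log2\rceil .
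\]
\end{enumerate}
\end{Thm}

\begin{proof}
(i) Replacing $h_2$ by an operator between $e^{-\varepsilon}h_2$ and $h_2$, we may assume that $h_1^{-1/2}h_2h_1^{-1/2}$ has finite spectrum. It suffices to find, for one value of $n$, a kernel $\kappa\ge0$ over $\M^{\bar\otimes n}$ with
\begin{equation}\label{goal}
\Phi_\kappa^*(1)=1,\qquad\Phi_\kappa(h_1^{\otimes n})=h_1^{\otimes n},\qquad p_2(\kappa)\le e^{4\varepsilon n}.
\end{equation}
Indeed, for larger $n$ we take tensor powers of $\kappa$ and use the kernel $h_1\otimes1^\circ$ on the remaining copies. Lemma \ref{factor} then gives (i) with $6\varepsilon$ in place of $\varepsilon$.

\emph{Step 1: a first approximation.}
Lemma \ref{means} in \ref{AppA} provides a compact set $\G$ of triples $(g,s,\theta)$, where $g\in\M$ is a mean of $h_0,h_1,h_2$ with weights $1-s-\theta$, $s$, $\theta$. It also provides a norm compact set $\LL$ of self-adjoint elements such that
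\begin{equation}\label{log}
\log(h_1^{-s_0/2}gh_1^{-s_0/2})\in(s-s_0)\log h_1+\theta\LL\qquad((g,s,\theta)\in\G,\ 0\le s_0\le1).
\end{equation}
Apply Lemma \ref{average} in \ref{AppB} to $\LL$ and $\varepsilon$. We obtain $m$ and a kernel $\kappa_0\ge0$ over $\M^{\bar\otimes m}$. Put $H=h_1^{\otimes m}$ and $a=\varepsilon m$, and let $S(x)$ be the sum of the $m$ copies of $x\in\M$. The map $\Phi=\Phi_{\kappa_0}$ satisfies
\[
\Phi=\Phi^*,\qquad\Phi(1)=1,\qquad\Gamma(H^z)\kappa_0=\kappa_0\ \ (z\in\C),\qquad\Delta(L)\le a\ \ (L\in\LL),
\]
where $\Delta(L)=\|\Phi(S(L))-S(L)\|$. In particular $\Phi(H^s)=H^s$, so $\Delta(\log h_1)=0$.

Let $g=h_1^{s/2}e^Lh_1^{s/2}$, with $L=L^*$ in a fixed bounded set. Since $\Gamma(H^{s/2})$ fixes $\kappa_0$,
\begin{equation}\label{first}
\pi_{g^{\otimes m}}(\kappa_0)=\max_\pm\|e^{\mp S(L)/2}\Phi(e^{\pm S(L)})e^{\mp S(L)/2}\|\le1+\Delta(L)+C_m\|L\|^2 .
\end{equation}
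Note also that $\nu_{g,g'}(\kappa)\le(\pi_g(\kappa)+\pi_{g'}(\kappa))/2$ for every $\kappa\ge0$.

\emph{Step 2: splitting the hull.}
Let $\N$ be the algebra of kernels over $\M^{\bar\otimes m}$, and put
\begin{equation}\label{K}
K_{ij}=\{F\in\N^*\ ;\ |F(Y)|\le e^{-a(\delta_{i2}+\delta_{j2})}\|Y\|_{ij}\text{ for all }Y\},\qquad K=\bigcup_{i,j}K_{ij}.
\end{equation}
Let $A$ be the union of the $K_{ij}$ with $i,j\le1$, and $B$ the union of the others. Let $\Lambda$ consist of the functionals $Y\mapsto\omega(\Phi_Y^*(1))$ and $Y\mapsto\omega(\Phi_Y(H))$ with $\omega\in(\M^{\bar\otimes m})^*$. The two maps of $Y$ are surjective, so $\Lambda$ is a union of two weak$^*$ closed subspaces. We check the hypothesis of Lemma \ref{Shilov} for $\ell=\kappa_0$.

We say that $(g,s,\theta),(g',s',\theta')\in\G$ \emph{control $F$ with weight $w=\theta+\theta'$} if
\[
|F(Y)|\le e^{-aw}\nu_{g^{\otimes m},g'^{\otimes m}}(Y)\qquad(Y\in\N).
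\]
By Proposition \ref{hull} in \ref{AppA}, every $F\in\widehat K$ has a control. If $F\in Z$, then \eqref{log} with $s_0=s$ and \eqref{first} give
\[
1=F(\kappa_0)\le e^{-aw}(1+aw/2+Cw^2).
\]
Hence there is $w_0\in(0,1]$ such that $w=0$ or $w\ge w_0$. Let $Z^-$ be the set of $F\in Z$ having a control of weight $0$, and $Z^+$ the set of those having a control of weight at least $w_0$. These sets are compact and cover $Z$. By \eqref{basic}, $Z\cap A\subset Z^-$ and $Z\cap B\subset Z^+$.

Suppose that $F\in Z^-\cap Z^+$. By \eqref{log}, its control of weight $0$ has the form $h_1^{s_0},h_1^{s_0'}$. Let $g,g'$ control it with weight $w>0$. Put $L=\log(h_1^{-s_0/2}gh_1^{-s_0/2})$, and define $L'$ similarly. On the strip $0\le\operatorname{Re}z\le1$, take
\[
G(z)=H^{s_0/2}e^{zS(L)/2},\qquad G'(z)=H^{s_0'/2}e^{\bar zS(L')/2}.
\]
Let $Y(z)$ be the transport of $\kappa_0$ from $t\in(0,1)$. By \eqref{log}, $\Delta(L)+\Delta(L')\le aw$. The three lines theorem for $F(Y(z))$, together with \eqref{transport} and \eqref{first}, gives
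\[
1\le e^{-atw}(1+atw/2+O(t^2)).
\]
This fails for small $t$. Thus $Z^-\cap Z^+=\emptyset$.

It remains to show $Z\cap\Lambda\subset Z^-$. Let $x=u|x|\in\M^{\bar\otimes m}$ be invertible. Let $e_k$ be the nonzero spectral projections of $|x|$ for a fine partition, and $E$ the trace-preserving expectation onto their span. The kernel
\[
Y_0=(u\otimes(u^*)^\circ)\sum_k\tau(e_k)^{-1}e_k\otimes e_k^\circ
\]
has $\nu_{1,1}(Y_0)\le1$. Moreover, $\Phi_{Y_0}(x)=uE(|x|)$ and $\Phi_{Y_0}^*(x^*)=E(|x|)u^*$ are close in norm to $x$ and $x^*$.

Given a control $g,g'$ of $F\in Z\cap\Lambda$, let $G,G'$ be the square roots of $g^{\otimes m},g'^{\otimes m}$, and put $Y=\Gamma(G)^{-1}Y_0\Gamma(G')^{-1}$. Then $\nu_{g^{\otimes m},g'^{\otimes m}}(Y)\le1$. The choice $x=G^{-1}HG'^{-1}$ makes $\Phi_Y(H)$ arbitrarily close to $H$. The choice $x=GG'$ makes $\Phi_Y^*(1)$ arbitrarily close to $1$. For one of these choices, $F(Y)$ is arbitrarily close to $F(\kappa_0)=1$. So the weight is $0$.

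\emph{Step 3: an exact solution that need not be positive.}
Let $P_J\in\N^{\otimes J}$ be given by Lemma \ref{Shilov}, and let $X$ be its self-adjoint part. This is a kernel over $n_1=mJ$ copies. Put $H_1=h_1^{\otimes n_1}$ and $R=e^{\varepsilon n_1}$. A symmetric tensor is determined by its polynomial, so the equality on $\Lambda$ gives
\begin{equation}\label{exact}
\Phi_X^*(1)=1,\qquad\Phi_X(H_1)=H_1.
\end{equation}
Fix $\delta\in(0,1)$. We apply Lemma \ref{projective} to each norm $\|\cdot\|_{ij}$ on $W$. For large $J$ we obtain
\[
\|X-\kappa_0^{\otimes J}\|_{ij}\le\delta,\qquad\|X\|_{i2}\le R,\qquad\|X\|_{22}\le R^2\qquad(i,j\le1).
\]

\emph{Step 4: the negative part is small.}
In this step $C$ denotes absolute constants. Since $p_0(\kappa_0)=p_1(\kappa_0)=1$, Lemma \ref{dominate} gives invertible $T_1\ge\pm X$ and $T_2\ge\pm(X-\kappa_0^{\otimes J})$ with
\[
p_i(T_1)\le C,\qquad p_i(T_2)\le C\delta\quad(i\le1),\qquad p_2(T_1)\le CR^2.
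\]
Let $u=(\kappa_0^{\otimes J})^{1/2}$ and $u_k=T_k(T_1+T_2)^{-1}u$ for $k=1,2$. Then $u=u_1+u_2$. Since $uu^*\le T_1+T_2$, we also have $u_ku_k^*\le T_k$. By \eqref{basic}, the kernel
\[
Y=X-u_1u_1^*=(X-uu^*)+u_2u^*+u_1u_2^*
\]
satisfies $\|Y\|_{ij}\le C\delta^{1/2}$ and $\|Y\|_{i2}\le CR$ for $i,j\le1$, and $\|Y\|_{22}\le CR^2$. Apply Lemma \ref{dominate} with $b_0=b_1=C\delta^{1/4}$ and $b_2=C\delta^{-1/4}R$ to get $\kappa_-\ge\pm Y$. Then $\kappa_+:=X+\kappa_-$ lies between $u_1u_1^*$ and $T_1+\kappa_-$. Thus
\begin{equation}\label{split}
X=\kappa_+-\kappa_-,\qquad\kappa_\pm\ge0,\qquad p_0(\kappa_-),\,p_1(\kappa_-)\le C\delta^{1/2},\qquad p_2(\kappa_\pm)\le C\delta^{-1/2}R^2.
\end{equation}

\emph{Step 5: removing the negative part.}
Choose $c\ge1$ with $h_1\le ch_2$, and an odd integer $N\ge\varepsilon^{-1}\log c$. Choose $\delta$ so that $C\delta^{1/2}\le1/N$ in \eqref{split}. Let $\Sym$ denote averaging over the permutations of $N$ blocks. Grouping consecutive terms of the binomial expansion, we get
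\[
X^{\otimes N}=\sum_{b\text{ even}}\binom Nb\Sym\bigl(\kappa_-^{\otimes b}\otimes\kappa_+^{\otimes(N-b-1)}\otimes X_b\bigr),\qquad X_b=\kappa_+-\frac{N-b}{b+1}\kappa_- .
\]
Here $X_b=X-t_b\kappa_-$ with $-1<t_b\le N-1$. By \eqref{exact} and \eqref{split}, the operators $z_b=\Phi_{X_b}^*(1)$ and $y_b=\Phi_{X_b}(H_1)$ satisfy
\[
N^{-1}\le z_b\le2,\qquad N^{-1}H_1\le y_b\le2H_1,\qquad\tau(y_b)=\tau(z_bH_1).
\]
Hence the positive kernel $X_b'=\tau(y_b)^{-1}y_b\otimes z_b^\circ$ also has $\Phi^*_{X_b'}(1)=z_b$ and $\Phi_{X_b'}(H_1)=y_b$. Moreover, $p_2(X_b')\le4Nc^{n_1}$.

Let $\kappa$ be the above sum with each $X_b$ replaced by $X_b'$. Then $\kappa\ge0$. The replacement does not change the values $\Phi^*(1)$ and $\Phi(H_1^{\otimes N})$, so the two equalities in \eqref{goal} hold with $n=Nn_1$. Finally,
\[
p_2(\kappa)\le2^N(C\delta^{-1/2}R^2)^{N-1}\,4Nc^{n_1}\le C_Ne^{3\varepsilon n},
\]
where $C_N$ does not depend on $J$. Taking $J$ large proves \eqref{goal}.

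(ii) Let $\qq$ consist of the states $\psi^{\otimes n}\circ\gamma$ and $\varphi^{\otimes n}\circ\gamma$ on $B(L^2(\M^{\bar\otimes n}))$. Then $\qq\preceq\pp^{\otimes n}$. The restrictions of these states to $\M^{\bar\otimes n}$ are $\psi^{\otimes n}$ and some $\varphi'\le2^l\varphi^{\otimes n}$. Write $\varphi^{\otimes n}=2^{-l}\varphi'+(1-2^{-l})\omega$ with a normal state $\omega$. Measure $\bb^{\otimes l}$ in the standard basis. If the first basis vector occurs, restrict $\qq$ to $\M^{\bar\otimes n}$; otherwise prepare $\omega$. This turns $\qq\otimes\bb^{\otimes l}$ into $\pp^{\otimes n}$.
\end{proof}

\subsection{Existence and uniqueness of the extension}

\begin{Thm}\label{Thm2}
Let $D$ be a matrix relative entropy, and define $\oD$ by \eqref{bar}. Then the following hold:
\begin{enumerate}[label=\rm(\roman*)]
\item (Existence) $\oD$ is a relative entropy on all von Neumann algebras.
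\item (Uniqueness) Every relative entropy that agrees with $D$ on matrix pairs is equal to $\oD$.
\item (Transfer of inequalities) Let $D_i,D_j'$ be finitely many relative entropies and let $a_i,b_j>0$. If $\sum_ia_iD_i\le\sum_jb_jD_j'$ on matrix pairs, then this inequality holds on all pairs.
\end{enumerate}
\end{Thm}
\begin{proof}
(i) By Lemma \ref{easy}, we only have to prove
\begin{equation}\label{sub}
\oD(\pp\otimes\pp')\le\oD(\pp)+\oD(\pp').
\end{equation}
This inequality survives approximation from below, by lower semi-continuity on the left and the DPI on the right. It holds for matrix pairs, hence for pairs on type I factors by Lemma \ref{approx}.

Let $\pp,\pp'$ be tame, and take $\qq,\qq'$ from Theorem \ref{Thm1}(ii) with the same $n$. Then
\begin{align*}
n\oD(\pp\otimes\pp')&\le\oD(\qq\otimes\qq'\otimes\bb^{\otimes2l})\le\oD(\qq)+\oD(\qq')+2l\log2\\
&\le n\oD(\pp)+n\oD(\pp')+2l\log2.
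\end{align*}
Dividing by $n$ and letting $n\to\infty$ and then $\varepsilon\to0$, we get \eqref{sub} for tame pairs. Lemma \ref{approx} gives the general case.

(ii) Let $D'$ be such an extension. The DPI and additivity give $D'\ge\oD$. The reverse inequality survives approximation from below, so it holds on type I factors. For tame $\pp$,
\[
nD'(\pp)\le D'(\qq)+l\log2=\oD(\qq)+l\log2\le n\oD(\pp)+l\log2.
\]
Hence $D'\le\oD$ on tame pairs, and then on all pairs by Lemma \ref{approx}.

(iii) Each side is a positive multiple of a relative entropy. By (ii), each side is obtained from its values on matrix pairs by \eqref{bar}, and this formula preserves inequalities.
\end{proof}

Together with Remark \ref{examples}, this justifies the definition proposed in \cite{KU}.

\begin{Cor}
For $(\alpha,z)$ in the range \eqref{range}, the divergence $D_{\alpha,z}$ of Kato and Ueda is the only relative entropy extending the $\alpha$-$z$-R\'enyi divergence of matrices. For normal states on any von Neumann algebra,
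\[
D_{\alpha,z}(\psi\|\varphi)=\lim_{n\to\infty}\frac1n\sup_{\gamma\colon M_d(\C)\to\M^{\bar\otimes n}}D_{\alpha,z}(\psi^{\otimes n}\circ\gamma\,\|\,\varphi^{\otimes n}\circ\gamma).
\]
\end{Cor}

Theorem \ref{Thm2} also identifies quantities defined in unrelated ways. As an illustration, we derive a Lie--Trotter formula with no assumption on the algebra or on the supports.

\begin{Cor}
Let $0<\alpha<1$, and let $D_1$ denote Araki's relative entropy. For all normal states $\psi,\varphi$,
\[
\lim_{z\to\infty}D_{\alpha,z}(\psi\|\varphi)=\inf_\omega\Bigl\{\frac\alpha{1-\alpha}D_1(\omega\|\psi)+D_1(\omega\|\varphi)\Bigr\},
\]
where $\omega$ runs over the normal states.
\end{Cor}
\begin{proof}
The identity is known for matrices \cite[Section 3]{MO}. So it suffices to check that both sides are relative entropies. The left side is an increasing limit of relative entropies by \cite[Theorem 1(x)]{Kato}, hence is one. The right side inherits the DPI from $D_1$. It is additive because $D_1$ is additive, and superadditive with respect to product states in the second argument \cite[Chapter 5]{OP}.

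For lower semi-continuity, let $(\psi_n,\varphi_n)\to(\psi,\varphi)$ with bounded infima, and let $\omega_n$ be almost minimizers. For a projection $e$, the DPI gives $-\omega_n(e)\log\psi_n(e)\le D_1(\omega_n\|\psi_n)+\log2\le C$. Hence every weak$^*$ cluster point $\omega$ satisfies $-\omega(e)\log\psi(e)\le C$, and is therefore normal. The joint weak lower semi-continuity of $D_1$ finishes the proof.
\end{proof}

\subsection{Questions and Comments}

Our results concern two states, and they give no rate of convergence.

\begin{Ques}
Does Theorem \ref{Thm1}{\rm(i)} hold with one channel for several states $\varphi_1,\dots,\varphi_k$?
\end{Ques}
\begin{Cmt}
This would be a first step toward multivariate divergences. The obstacle is Step 1 of the proof of Proposition \ref{hull}, where we use that two positive operators can be made to commute by a congruence.
\end{Cmt}

\begin{Ques}
Can $e^{\varepsilon n}$ in Theorem \ref{Thm1}{\rm(i)} be replaced by a polynomial in $n$?
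\end{Ques}
\begin{Cmt}
The space $W$ in Lemma \ref{Shilov} is found by compactness, so our proof does not estimate $n$ in terms of $\varepsilon$.
\end{Cmt}

\setcounter{section}{0}
\renewcommand{\thesection}{Appendix \Alph{section}}
\section{Operator means and a polynomial hull}\label{AppA}

Let $h_0=1$, and let $h_1,h_2$ be positive invertible elements of $(\M,\tau)$. Assume that $h_1$ and $r=h_1^{-1/2}h_2h_1^{-1/2}$ have finite spectrum. Fix $c$ with $c^{-1}\le h_i\le c$.

A \emph{pattern} is a measurable map $i\colon\T\to\{0,1,2\}$. Put $w(\zeta)=h_{i(\zeta)}$. By Arveson's form of the Wiener--Masani factorization theorem \cite[Theorem 4.2.1]{Arveson}, there is a bounded analytic $\M$-valued function $G$ on the disc, with bounded analytic inverse, such that $GG^*=w$ on $\T$. We normalize it by $G(0)>0$ and put $g(z)=G(z)G(z)^*$.

We call $g=g(0)$ the \emph{mean} of the pattern. Let $\G$ be the norm closure of the set of triples $(g,s,\theta)$, where $s$ and $\theta$ are the measures of $\{i=1\}$ and $\{i=2\}$. Each $g(z)$ is also a mean, namely that of the pattern composed with a M\"obius map. Replacing the $h_i$ by $h_i^{\otimes m}$ replaces $g$ by $g^{\otimes m}$.

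A uniformly bounded family of functions $\T\to\M$ is called \emph{tight} if, for each $\delta>0$, there is a finite set $S\subset\M$ such that each member is within $\delta$ of an $S$-valued function in $L^2(\T;L^2(\M))$. Taking nearest points, we may choose $S$ in the operator norm ball containing all the values. Hence tightness is preserved by adjoints, products and tensor products.

\begin{Lem}\label{means}
\begin{enumerate}[label=\rm(\roman*)]
\item If two patterns agree outside a set of harmonic measure at most $\eta$ at $z$, then $c^{-2\eta}g(z)\le\tilde g(z)\le c^{2\eta}g(z)$. In particular, the mean is well defined.
\item $\G$ is compact, and \eqref{log} holds for some norm compact set $\LL$ of self-adjoint elements.
\item As the pattern varies, the boundary values of $G$ and $G^{-1}$ form tight families.
\end{enumerate}
\end{Lem}
\begin{proof}
(i) Let $o$ be a scalar outer function with modulus $c$ on the exceptional set and $1$ elsewhere. Then $o^{-1}\tilde G^{-1}G$ is a contraction on $\T$, hence at $z$. The same holds with $G$ and $\tilde G$ exchanged.

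(ii) Consider the right $\M$-module of $\M$-valued $H^2$-functions with inner product $\langle f,f'\rangle=\int_\T f^*f'$. The Toeplitz operator with symbol $w^{-1}$ is
\[
T=\sum_{k=0}^2T_{1_{\{i=k\}}}\otimes h_k^{-1}\in B(H^2)\otimes\M,\qquad c^{-1}\le T\le c .
\]
The function $w^{-1}Gg^{1/2}=(G^*)^{-1}g^{1/2}$ is anti-analytic with constant term $1$. Therefore
\begin{equation}\label{Toeplitz}
Gg^{1/2}=T^{-1}1,\qquad g=\langle1,T^{-1}1\rangle,\qquad T^{-1}=c^{-1}\sum_{k\ge0}(1-c^{-1}T)^k .
\end{equation}
The series converges uniformly over all patterns.Let $T_0$ correspond to the pattern with the label $2$ changed to $0$. Its factor is $h_1^{\omega/2}$, where $\omega$ is analytic, $\omega(0)=s$ and $\operatorname{Re}\omega=1_{\{i=1\}}$ on $\T$. So its mean is $h_1^s$, and $f_0=T_0^{-1}1$ is uniformly bounded with values in the finite-dimensional algebra $C^*(h_1)$. With $f_1=(T-T_0)f_0$, the resolvent identity gives
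\[
g-h_1^s=-\langle f_0,f_1\rangle+\langle f_1,T^{-1}f_1\rangle .
\]
The symbol of $T-T_0$ is supported on a set of measure $\theta$. Hence $\|\langle f_0,f_1\rangle\|$ and $\|\langle f_1,f_1\rangle\|$ are $O(\theta)$. If we truncate the series for $T^{-1}$, the right side lies in a finite-dimensional space that does not depend on the pattern. Thus the elements $(g-h_1^s)/\theta$ are bounded and uniformly approximable by finite-dimensional spaces. They therefore lie in a compact set $\LL_0$, and $\G$ is compact.

Write $h_1^{-s_0/2}gh_1^{-s_0/2}=h_1^{s-s_0}+\theta x$, with $x\in h_1^{-s_0/2}\LL_0h_1^{-s_0/2}$. Its logarithm is
\[
(s-s_0)\log h_1+\theta\int_0^1\mathrm D\log(h_1^{s-s_0}+t\theta x)[x]\,dt,
\]
where $\mathrm D$ is the Fr\'echet derivative. The arguments of $\mathrm D\log$ are at least $c^{-2}$, and the integral depends continuously on data from a compact set. This proves \eqref{log}.

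(iii) By \eqref{Toeplitz}, the bounded functions $Gg^{1/2}$ are uniformly $L^2$-close to functions with values in a fixed finite-dimensional space. So they are tight. Since $g$ lies in a compact set, the functions $G$ are tight, and so are the functions $G^{-1}=G^*w^{-1}$.
\end{proof}

\begin{Prop}\label{hull}
Let $a\ge0$ and $\N=\M\bar\otimes\M^{\mathrm{op}}$, and define $K\subset\N^*$ by \eqref{K}. For every $F\in\widehat K$ there are $(g,s,\theta),(g',s',\theta')\in\G$ such that
\[
|F(X)|\le e^{-a(\theta+\theta')}\nu_{g,g'}(X)\qquad(X\in\N).
\]
\end{Prop}

If $\N$ were finite-dimensional, we would simply pair a Poletsky disc with the transport of $X$. In general the disc is only defined on a finite-dimensional subspace $W$, and the transport does not stay in $W$. Tightness lets us approximate the transport inside $W$, but only in $L^q$. We therefore stop before reaching the circle, at points where $L^q$-errors are still harmless.

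\begin{proof}
Let $W\subset\N$ be finite-dimensional. A \emph{$W$-disc} consists of two patterns $i,j$ and a bounded analytic $W^*$-valued function $f$ such that, almost everywhere on $\T$,
\[
|f(\zeta)(Y)|\le\|Y\|_{i(\zeta)j(\zeta)}\qquad(Y\in W).
\]
Let $G$ be the factor of $i$. Let $G'(z)$ be the value at $\bar z$ of the factor of the pattern $\zeta\mapsto j(\bar\zeta)$. Then $G'$ is anti-analytic and $G'G'^*=h_j$ on $\T$. Put $g'(z)=G'(z)G'(z)^*$. We claim that, for each finite $\mathcal X\subset\N$ and $0<\eta<1/2$, there is $W\supset\mathcal X$ such that every $W$-disc satisfies
\begin{equation}\label{claim}
|f(0)(X)|\le e^{C\eta}\nu_{g(0),g'(0)}(X)+C\eta\qquad(X\in\mathcal X).
\end{equation}
Here and below, $C$ depends only on $c$ and $\mathcal X$.

Assume the claim. Apply Lemma \ref{disc} to $F|_W$, and choose measurable labels with boundary values in $K_{i(\zeta)j(\zeta)}|_W$. Multiply by the outer function of modulus $e^{a(\delta_{i2}+\delta_{j2})}$. This gives a $W$-disc with $f(0)=e^{a(\theta+\theta')-\eta}F|_W$, where $\theta,\theta'$ are the measures of $\{i=2\}$ and $\{j=2\}$. Letting $\eta\to0$, we obtain two elements of $\G$ for which the required inequality holds on $\mathcal X$. By compactness of $\G$, one choice works for all $X$.

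To prove the claim, let $u(z)$ and $u'(z)$ be the harmonic measures at $z$ of $\{i=0\}$ and $\{j=0\}$, and put
\[
d=\max\{\min\{u,1-u\},\min\{u',1-u'\}\}.
\]

\emph{Step 1: points with $d(z)\le\eta$.}
Let $\mathcal R=h_1^{1/2}C^*(r)h_1^{-1/2}$. For $Y\in\N$, let $W_Y$ be the finite-dimensional span of $(\mathcal R\otimes\mathcal R^\circ)Y(\mathcal R\otimes\mathcal R^\circ)^*$. We show that
\begin{equation}\label{corner}
|f(z)(Y)|\le e^{C\eta}\nu_{g(z),g'(z)}(Y)\qquad\text{if }d(z)\le\eta\text{ and }W_Y\subset W.
\end{equation}
Change each pattern on a set of harmonic measure at most $\eta$ at $z$, so that it is either always $0$ or never $0$. As a factor of the new pattern we can take $1$ or $h_1^{1/2}r^{\omega/2}$, with a scalar function $\omega$ whose real part is the indicator of the label $2$. So the transport $\tilde Y(\zeta)$ of $Y$ from $z$ along the new factors stays in $W_Y$.

Let $\tilde g,\tilde g'$ be the new means at $z$. By \eqref{basic} and \eqref{transport}, $|f(\zeta)(\tilde Y(\zeta))|\le\nu_{\tilde g,\tilde g'}(Y)$ where neither pattern was changed. By \eqref{compare}, the same bound holds elsewhere on $\T$ with an extra factor $c^4$. Subharmonicity of the logarithm gives $|f(z)(Y)|\le c^{8\eta}\nu_{\tilde g,\tilde g'}(Y)$. Now Lemma \ref{means}(i) and \eqref{compare} yield \eqref{corner}.

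\emph{Step 2: points with $d(z)=\eta$.}
Put $y_0(Y)=\|\Phi^*_{YY^*}(1)\|^{1/2}$ and $y_1(Y)=\|\Phi_{YY^*}(1)\|^{1/2}$. Both are at most $\|Y\|$. By \eqref{basic}, $\|Y\|_{0j}\le Cy_0(Y)$, and $\|Y\|_{ij}\le Cy_1(Y)$ for $i\ne0$. If $\eta\le u(z)\le1-\eta$, subharmonicity gives
\[
|f(z)(Y)|\le\rho(Y):=C\min\{y_0(Y),y_1(Y)\}^\eta\|Y\|^{1-\eta}\qquad(Y\in W).
\]
If $\eta\le u'(z)\le1-\eta$, the same bound holds with $\rho(Y^*)$. One of these cases occurs when $d(z)=\eta$.

Let $\hat\rho(Y)$ be the infimum of $\sum_k\rho(Y_k)$ over finite decompositions $Y=\sum_kY_k$ in $\N$. With $q=8/\eta$, we show that
\begin{equation}\label{Lq}
\hat\rho(Y)\le C_\eta\|Y\|_{L^q}.
\end{equation}
Suppose first that $\|Y\|\le1$ and $\|Y\|_{L^2}=\delta>0$. The projection $e=1_{(\delta,\infty)}(\Phi_{YY^*}(1))$ has $\tau(e)\le\delta$. Hence $y_0((e\otimes1)Y)$ and $y_1((e^\perp\otimes1)Y)$ are both at most $\delta^{1/2}$. By homogeneity,
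\[
\hat\rho(Y)\le C\|Y\|^{1-\eta/2}\|Y\|_{L^2}^{\eta/2}\qquad(Y\in\N).
\]
Now let $\|Y\|_{L^q}=1$. Decompose $Y$ into $Y1_{[0,1]}(|Y|)$ and the finitely many nonzero terms $Y_k=Y1_{(2^{k-1},2^k]}(|Y|)$, $k\ge1$. Chebyshev's inequality gives $\hat\rho(Y_k)\le C2^k2^{-(k-1)q\eta/4}$, which is summable. This proves \eqref{Lq}.

\emph{Step 3: choice of $W$.}
Let $X(z)$ be the transport of $X\in\mathcal X$ from $0$. By Lemma \ref{means}(ii) and (iii), the boundary values of these functions are tight, uniformly over all patterns. Being uniformly bounded, they are also uniformly approximable in $L^q(\T;L^q(\N))$ by functions with values in a finite set. The Riesz projection is bounded on this space, because $L^q(\N)$ is a UMD space \cite[Section 7]{PX}. Apply it to the approximants and correct the constant terms. We obtain a finite-dimensional $W_0\supset\mathcal X$, independent of the patterns, and analytic $W_0$-valued functions $X_0$ with
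\begin{equation}\label{approxq}
X_0(0)=X,\qquad\|X(\cdot)-X_0(\cdot)\|_{L^q(\T;L^q(\N))}\le\eta/(1+C_\eta).
\end{equation}

For means $g,g'$, define the seminorm
\[
\mu_{g,g'}(Y)=\inf_{Y'\in\N}\bigl\{e^{C\eta}\nu_{g,g'}(Y')+C_\eta\|Y-Y'\|_{L^q}\bigr\}.
\]
It is continuous in $(Y,g,g')$. The triples with $Y\in W_0$, $\|Y\|_{L^q}=1$ and $g,g'$ taken from $\G$ form a compact set. For each point of a fine finite net of this set, choose an almost optimal $Y'$. Choose also finite decompositions of $Y-Y'$ that almost achieve the bound \eqref{Lq}, one for $\rho$ and one for $\rho(\,\cdot\,^*)$.

Let $W$ be spanned by $W_0$, all terms of these decompositions, the spaces $W_{Y'}$, and the spaces $W_X$ for $X\in\mathcal X$. We always have $|f(z)(Y)|\le C\|Y\|$. So, if the net is fine enough, Steps 1 and 2 give
\begin{equation}\label{stop}
|f(z)(Y)|\le\mu_{g(z),g'(z)}(Y)+\eta\|Y\|_{L^q}\qquad(Y\in W_0,\ d(z)=\eta)
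\end{equation}
for every $W$-disc.

\emph{Step 4: stopping.}
If $d(0)\le\eta$, then \eqref{claim} follows from \eqref{corner}. Otherwise start a Brownian motion at $0$. As it approaches $\T$, the functions $u$ and $u'$ tend to $0$ or $1$ almost surely. So it first reaches $\{d=\eta\}$ at a point $\beta$ inside the disc. The scalar function $f(z)(X_0(z))$ belongs to $H^q$, and optional stopping gives $f(0)(X)=\E\,f(\beta)(X_0(\beta))$. Apply \eqref{stop} to $Y=X_0(\beta)$, taking $Y'=X(\beta)$ in the infimum:
\[
|f(0)(X)|\le e^{C\eta}\,\E\,\nu_{g(\beta),g'(\beta)}(X(\beta))+C_\eta\E\|X(\beta)-X_0(\beta)\|_{L^q}+\eta\,\E\|X_0(\beta)\|_{L^q}.
\]
By \eqref{transport}, the first expectation equals $\nu_{g(0),g'(0)}(X)$. The norm of an analytic function is subharmonic, so the other two expectations are at most the corresponding integrals over $\T$. By \eqref{approxq}, the last two terms are $O(\eta)$. This proves \eqref{claim}.
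\end{proof}

\section{A positive kernel that almost fixes averages}\label{AppB}

Recall that $S(x)\in\M^{\bar\otimes m}$ is the sum of the $m$ copies of $x\in\M$.

\begin{Lem}\label{average}
Let $h\in\M$ be positive and invertible with finite spectrum, let $\LL\subset\M$ be norm compact, and let $\varepsilon>0$. For large $m$ there is a kernel $\kappa_0\ge0$ over $\M^{\bar\otimes m}$ such that, with $H=h^{\otimes m}$ and $\Phi=\Phi_{\kappa_0}$,
\[
\Phi=\Phi^*,\quad\Phi(1)=1,\quad\Gamma(H^z)\kappa_0=\kappa_0\ \ (z\in\C),\quad\|\Phi(S(L))-S(L)\|\le\varepsilon m\ \ (L\in\LL).
\]
\end{Lem}
\begin{proof}
Such a $\Phi$ is a contraction, so we may assume that $\LL$ is finite. Cutting by the spectral projections of $h$, we write the elements of $\LL$ as sums of eigenoperators $x_1,\dots,x_d$ of $\operatorname{Ad}h^{it}$. Put $\bar x_k=S(x_k)/m$.

Call $\kappa\ge0$ \emph{admissible} if $\Phi_\kappa=\Phi_\kappa^*$ and $\Gamma(H^z)\kappa=\kappa$ for all $z$. If $E\ge0$ is supported in an eigenspace of $H$, then $\kappa[E]=\tau(E)^{-1}E\otimes E^\circ$ is admissible and $\Phi_{\kappa[E]}(1)=E$. We put $\kappa[0]=0$. Below, $P$ runs over the eigenprojections of $H$.

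It suffices to find an admissible $\kappa$ such that $\Phi_\kappa$ fixes $1$ and all $\bar x_k$ up to an arbitrarily small error in norm. Indeed, after a small rescaling, $Z=\Phi_\kappa(1)$ is at most $1$ and commutes with $H$. We then take $\kappa_0=\kappa+\sum_P\kappa[P(1-Z)]$.

Commutators of averages are $O(1/m)$. So in the $C^*$-algebra $\prod_m\M^{\bar\otimes m}/\bigoplus_m\M^{\bar\otimes m}$, the sequences $(\bar x_k)$ define commuting normal elements. They generate $C(\Omega)$, where $\Omega\subset\C^d$ is their joint spectrum. The automorphisms $\operatorname{Ad}H^{it}$ rotate the coordinates of $\Omega$. Let $U$ be the closure of this group of rotations, and let $\mathcal E$ be the average over $U$. The pinching $\mathcal P(x)=\sum_PPxP$ keeps the invariant monomials in $\bar x_k,\bar x_k^*$ and annihilates the others. So it induces $\mathcal E$ on $C(\Omega)$.

We first approximate $\mathcal E$. Let finitely many invariant functions $y\in C(\Omega)$ and $\delta>0$ be given. Choose a finite invariant partition of unity $(\chi_l)$ such that each $y$ is within $\delta$ of a constant $y_l$ on the support of $\chi_l$. Lift $y$ to operators $y^{(m)}$. Lift $\chi_l$ to positive operators $F_l$, which commute with $H$ after we apply $\mathcal P$. For small $\delta'>0$, put
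\[
E_l=(F_l-\delta')_+,\qquad\kappa'=\sum_{l,P}\kappa[E_lP].
\]
Take a continuous function $0\le b\le1$ with $b(0)=0$ and $b=1$ on $[\delta',\infty)$. The support $e_l$ of $E_l$ satisfies $e_l=b(F_l)e_l$. Therefore
\[
\limsup_m\|(y^{(m)}-y_l)e_l\|\le\|(y-y_l)b(\chi_l)\|\le\delta.
\]
For large $m$, all the coefficients $\tau(E_lPy^{(m)})/\tau(E_lP)$ are thus within $2\delta$ of $y_l$. Hence $\Phi_{\kappa'}(y^{(m)})$ is within $O(\delta)$ of $\sum_ly_lE_l$, and so within $O(\delta)$ of $y^{(m)}$ when $\delta'$ is small. Since $\Phi_{\kappa'}=\Phi_{\kappa'}\circ\mathcal P$, admissible kernels approximate $\mathcal E$ on any prescribed finite subset of $C(\Omega)$.

We next restore the phases that $\mathcal E$ removes. For $R>0$, let
\[
k(\omega,\omega')=c(\omega)c(\omega')\exp\Bigl(R\sum_j\omega_j\overline{\omega_j'}\Bigr),
\]
where the positive invariant function $c\in C(\Omega)$ is chosen so that $\int_U|k(\omega,u\omega)|^2\,du=1$. As a function of $u$, the density $|k(\omega,u\omega)|^2$ is proportional to $e^{-R|\omega-u\omega|^2}$. For each $\delta>0$, the Haar measure of $\{u\ ;\ |\omega-u\omega|<\delta\}$ is bounded below uniformly in $\omega$. Hence, for $y\in C(\Omega)$,
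\[
\int_U|k(\omega,u\omega)|^2y(u\omega)\,du\longrightarrow y(\omega)\qquad\text{uniformly as }R\to\infty.
\]
Fix a large $R$, truncate the exponential series, and approximate $c$ by an invariant polynomial. This replaces $k$ by a finite sum $\sum_\alpha a_\alpha(\omega)\overline{a_\alpha(\omega')}$, where each $a_\alpha$ is a polynomial eigenfunction of $U$. Thus
\begin{equation}\label{phase}
\sum_{\alpha,\beta}a_\alpha\,\mathcal E(\overline{a_\alpha}\,y\,a_\beta)\,\overline{a_\beta}
\end{equation}
is as close to $y$ as we like when $y$ is $1$ or a coordinate function.

Lift each $a_\alpha$ to an eigenoperator $A_\alpha$ of $\operatorname{Ad}H^{it}$. Choose $\kappa'$ as above for the finitely many functions $\overline{a_\alpha}\,y\,a_\beta$, and put
\[
\kappa=B\kappa'B^*,\qquad B=\sum_\alpha A_\alpha\otimes(A_\alpha^*)^\circ.
\]
Then $B$ commutes with $\Gamma(H^z)$, and the map $\Phi_\kappa(x)=\sum_{\alpha,\beta}A_\alpha\Phi_{\kappa'}(A_\alpha^*xA_\beta)A_\beta^*$ equals $\Phi_\kappa^*$. So $\kappa$ is admissible. By \eqref{phase}, $\Phi_\kappa$ almost fixes $1$ and all $\bar x_k$ for large $m$.
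\end{proof}

\end{document}
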